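# Aggregation of affine estimators by one Gaussian integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Bellec's sharp oracle inequality for the Q-aggregate of arbitrary affine estimators. The probabilistic part is a single Gaussian integral, which we bound using the scalar inequality $e^s\le 1+s+s^2$. It needs no concentration inequality for quadratic forms and no matrix norm estimates. The proof improves Bellec's constant $30\phi^2$ to $\max(16,8\phi)$. If the scalar step is done exactly, it gives the best possible constant in the deviation inequality for this estimator.

## 1. The theorem and its history

We observe $y=f+\xi$, where $f\in\mathbb R^n$ is unknown, $\xi\sim N(0,\sigma^2I)$ and $\sigma>0$. We are given $M\ge2$ affine estimators $\mu_j=A_jy+b_j$, with arbitrary deterministic $A_j\in\mathbb R^{n\times n}$ and $b_j\in\mathbb R^n$.

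For $\theta$ in the probability simplex of $\mathbb R^M$, write $\mu_\theta=\sum_j\theta_j\mu_j$ and $A_\theta=\sum_j\theta_jA_j$. Let $\hat\theta$ be any measurable minimizer over the simplex of

$$
H(\theta)=\|\mu_\theta\|^2-2y^T\mu_\theta+2\sigma^2\operatorname{tr}A_\theta+\frac12\sum_j\theta_j\|\mu_\theta-\mu_j\|^2 .
$$

The excess loss of the aggregate is

$$
R=\|\mu_{\hat\theta}-f\|^2-\min_k\|\mu_k-f\|^2 .
$$

**Bellec's theorem** ([1, Theorem 2.1]). *Let $\phi=\max\bigl(1,\frac12\max_{j,k}\|A_j-A_k\|_{\rm op}\bigr)$ and $\beta=30\phi^2$. Then*

$$
\mathbb P\bigl(R>\beta\sigma^2(x+2\log M)\bigr)<e^{-x}\quad\text{for all }x>0,
\qquad
\mathbb ER\le 2\beta\sigma^2\log M. \tag{1}
$$

### Previous work

Leung and Barron [7] and Dalalyan and Salmon [5] proved sharp oracle inequalities in expectation for exponential weights, under structural assumptions on the $A_j$. The penalty in $H$ comes from the Q-aggregation method of Rigollet [9] and Dai, Rigollet and Zhang [4]. Dai, Rigollet, Xia and Zhang [3] obtained a deviation bound for positive semidefinite $A_j$. Their constant is linear in the largest operator norm, but their bound has an extra term $4\sigma^2\operatorname{tr}A_j$. Bellec [1] removed both this term and the structural assumptions.

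Bellec's proof is the simplest earlier proof of (1) that I know. It reduces the problem to pairs of estimators, splits each pairwise error into linear, quadratic and deterministic parts, and applies a Bernstein-type bound for Gaussian chaos in the style of Laurent and Massart [6]. Bellec and Yang [2] use the same splitting, together with chaining, for ordered linear smoothers. Peng [8] recently obtained optimal rates for convex and linear aggregation, and quotes [1] for the problem considered here.

### What is new

We give a simpler proof of the following stronger statement.

**Theorem 1.** *Suppose that $|u^T(A_j-A_k)u|\le L$ for all $j,k$ and all unit vectors $u$. Then (1) holds for every $\beta\ge\max(16,4L)$. More generally, it holds for every $\beta\ge4$ such that*

$$
e^{-4t/\beta}\le 1-\frac{4t}{\beta}+\frac{t^2}{\beta}\qquad\text{for all }|t|\le L. \tag{2}
$$

We can always take $L=2\phi$, and $\max(16,8\phi)\le30\phi^2$. So Theorem 1 contains Bellec's theorem, for the same estimator. Its hypothesis involves only the symmetric parts of the matrices.

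The reduction to pairs and the final union bound are Bellec's, and are proved again below. The new ingredient is the proof of Lemma 2, which replaces the whole concentration argument. Section 2 is the complete proof of Theorem 1. Section 3 compares it with the original. Section 4, which the proof does not need, shows that condition (2) is optimal.

## 2. Proof of Theorem 1

First, $\beta\ge\max(16,4L)$ implies (2). Indeed, $s=-4t/\beta$ then satisfies $|s|\le1$, so $e^s\le1+s+s^2$, and $s^2=16t^2/\beta^2\le t^2/\beta$.

From now on, fix $\beta\ge4$ satisfying (2).

**Lemma 2.** *Let $\xi\sim N(0,I)$ and $D(z)=Bz+c$, where $c\in\mathbb R^n$ and $|u^TBu|\le L$ for all unit vectors $u$. Then*

$$
Z=2\xi^TD(\xi)-2\operatorname{tr}B-\tfrac12\|D(\xi)\|^2
\qquad\text{satisfies}\qquad \mathbb Ee^{Z/\beta}\le1 .
$$

*Proof.* Writing out the Gaussian density gives

$$
\mathbb Ee^{Z/\beta}=e^{-2\operatorname{tr}B/\beta}\int_{\mathbb R^n}\frac{e^{-q(z)/2}}{(2\pi)^{n/2}}\,dz,
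\qquad
q(z)=\|z\|^2-\frac4\beta z^TD(z)+\frac1\beta\|D(z)\|^2 .
$$

Since $\beta\ge4$, we have $q(z)\ge\|z-\frac2\beta D(z)\|^2\ge0$.

The quadratic part of $q$ is $z^TKz$, where $K=I-\frac2\beta(B+B^T)+\frac1\beta B^TB$ is symmetric. Let $u_1,\dots,u_n$ be an orthonormal eigenbasis of $K$, and put $t_i=u_i^TBu_i$. Then $\sum_it_i=\operatorname{tr}B$ and $\|Bu_i\|\ge|t_i|$. By (2), the $i$-th eigenvalue of $K$ satisfies

$$
u_i^TKu_i\ \ge\ 1-\frac{4t_i}{\beta}+\frac{t_i^2}{\beta}\ \ge\ e^{-4t_i/\beta}.
$$

Hence $K$ is positive definite and $\det K\ge e^{-4\operatorname{tr}B/\beta}$.

Let $z_0$ minimize $q$. Then $q(z)=q(z_0)+(z-z_0)^TK(z-z_0)$, so the integral equals

$$
e^{-q(z_0)/2}(\det K)^{-1/2}\le e^{2\operatorname{tr}B/\beta}. \qquad\square
$$

*Proof of Theorem 1.* Dividing $y$, $f$ and the $b_j$ by $\sigma$, we may assume $\sigma=1$. Put

$$
r_j=\mu_j-f,\qquad w_j=2\xi^T\mu_j-2\operatorname{tr}A_j,\qquad Z_{jk}=w_j-w_k-\tfrac12\|r_j-r_k\|^2,
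$$

and $r_\theta=\sum_j\theta_jr_j$. The variance identity $\sum_j\theta_j\|r_\theta-r_j\|^2=\sum_j\theta_j\|r_j\|^2-\|r_\theta\|^2$ gives

$$
H(\theta)=\tfrac12\|r_\theta\|^2+\sum_j\theta_j\bigl(\tfrac12\|r_j\|^2-w_j\bigr)-\|f\|^2. \tag{3}
$$

Let $e_k$ be the $k$-th vertex of the simplex. The derivative of $H$ at $\theta$ in the direction $e_k-\theta$ is

$$
\begin{aligned}
&r_\theta^T(r_k-r_\theta)+\tfrac12\|r_k\|^2-w_k-\sum_j\theta_j\bigl(\tfrac12\|r_j\|^2-w_j\bigr)\\
&\qquad=\|r_k\|^2-\|r_\theta\|^2+\sum_j\theta_jZ_{jk},
\end{aligned}\tag{4}
$$

where the equality follows by expanding the square in $Z_{jk}$. At $\theta=\hat\theta$, this derivative is nonnegative for every $k$. Therefore $R\le\max_{j,k}Z_{jk}$.

Each $Z_{jk}$ is the variable $Z$ of Lemma 2, with $B=A_j-A_k$ and $c=Bf+b_j-b_k$. Thus

$$
\mathbb Ee^{R/\beta}\le\sum_{j,k}\mathbb Ee^{Z_{jk}/\beta}\le M^2 .
$$

The first part of (1) follows from Markov's inequality $\mathbb P(X>a)<\mathbb EX/a$, valid for $a>0$ and positive integrable $X$. The second part follows from Jensen's inequality. $\square$

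## 3. Comparison with the original proof

To obtain the exponential moment bound of Lemma 2 with $\beta=30\phi^2$, the proof in [1, §8.1] takes four steps.

1. It expands $Z_{jk}$ into a centered quadratic form, a linear form and two negative deterministic terms. This introduces an auxiliary matrix $Q_{j,k}$ and vector $v_{j,k}$ (equations (8.1)–(8.3) there).
2. It estimates the operator norm and Frobenius norm of $Q_{j,k}$ and the Euclidean norm of $v_{j,k}$. It then bounds the deterministic terms by these norms (equations (8.4)–(8.5)).
3. It proves a Bernstein-type bound for general Gaussian polynomials of degree two (Proposition 8.1). This uses symmetrization, diagonalization, the noncentral moment generating function in each coordinate, and two inequalities for the logarithm.
4. It balances the resulting variance terms against the negative terms from step 2.

Of these tools we keep only the spectral theorem and the value of a Gaussian integral. Two observations make the rest unnecessary.

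First, we leave the square $\|D\|^2$ unexpanded, which makes it evident that $q\ge0$. The signal $f$ and the intercepts $b_j$ enter the integral only through the factor $e^{-\min q/2}\le1$. Their contribution never has to be computed.

Second, we evaluate $\operatorname{tr}B$ in the eigenbasis of $K$. This basis need not diagonalize $B$, but each diagonal entry of $B$ bounds the matching eigenvalue of $K$. The bound for an arbitrary nonsymmetric matrix is then just a product of $n$ scalar inequalities.

## 4. The proof gives the optimal deviation constant

Fix $L>0$. The function

$$
g(s)=\frac{e^s-1-s}{s^2}=\int_0^1(1-v)e^{sv}\,dv
$$

is continuous and increasing on $\mathbb R$, with $g(0)=\frac12$. For $t\ne0$, the inequality in (2) says $16g(-4t/\beta)\le\beta$. So (2) is equivalent to $16g(4L/\beta)\le\beta$.

The left side of this last inequality decreases in $\beta$ and exceeds $8$. Hence (2) holds exactly when $\beta\ge\beta_L$, where $\beta_L>8$ is the unique positive solution of

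$$
e^{4L/\beta_L}=1+\frac{4L+L^2}{\beta_L}. \tag{5}
$$

Theorem 1 therefore gives (1) with $\beta=\beta_L$. No smaller constant works in the deviation bound, even if $2\log M$ is replaced by an arbitrary constant.

**Theorem 3.** *Let $L>0$, $0<\beta<\beta_L$ and $C\in\mathbb R$. Take $\sigma=1$ and $f=0$. There exist a dimension $n$, two linear estimators with $A_1-A_2=LI$, and $x>0$ such that*

$$
\mathbb P\bigl(R>\beta(x+C)\bigr)>e^{-x}.
$$

*Proof.* We use Cramér's classical exponential change of measure. Take $\mu_1=-ay$ and $\mu_2=-(a+L)y$, with $a\in\mathbb R$ chosen below. Put $S=\|y\|^2$ and $\gamma=2aL+L^2$. Then

$$
\|r_2\|^2-\|r_1\|^2=\gamma S,\qquad Z:=Z_{21}=2Ln-\bigl(2L+\tfrac12L^2\bigr)S .
$$

By (4), the derivative of $H$ at $e_2$ in the direction $e_1-e_2$ is $Z-\gamma S$. By (3), $H$ is convex. So whenever $0<\gamma S<Z$, the unique minimizer is $e_2$ and $R=\gamma S$.

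Let $\kappa>1$ be the common value of the two sides of (5). Then

$$
e^{Z/\beta_L}=\kappa^{n/2}e^{-(\kappa-1)S/2}.
$$

This is the density of $\mathbb Q=N(0,I/\kappa)$ with respect to $\mathbb P=N(0,I)$. Under $\mathbb Q$, the law of large numbers gives, in probability as $n\to\infty$,

$$
\frac Sn\to\frac1\kappa,\qquad \frac Zn\to m:=\frac{\beta_L}{2}\Bigl(\log\kappa-1+\frac1\kappa\Bigr)>0 .
$$

Choose $\varepsilon\in(0,\frac12)$ with $(1-2\varepsilon)/\beta>(1+\varepsilon)/\beta_L$. Then choose $a$ so that $\gamma=(1-\varepsilon)m\kappa$. The events

$$
E_n=\bigl\{(1-2\varepsilon)mn<\gamma S<Z<(1+\varepsilon)mn\bigr\}
$$

satisfy $\mathbb Q(E_n)\to1$. For large $n$, it follows that

$$
\mathbb P\bigl(R>(1-2\varepsilon)mn\bigr)\ \ge\ \mathbb P(E_n)
=\mathbb E_{\mathbb Q}\bigl[e^{-Z/\beta_L}\mathbf 1_{E_n}\bigr]
\ \ge\ \tfrac12e^{-(1+\varepsilon)mn/\beta_L}.
$$

Set $x=(1-2\varepsilon)mn/\beta-C$. For large $n$ we have $x>0$, and by the choice of $\varepsilon$ the right side exceeds $e^{-x}$. $\square$

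In this example, $L$ is also the operator norm of $A_1-A_2$. Consequently, for each $\phi\ge1$, the smallest constant that can replace $30\phi^2$ in Bellec's deviation inequality, uniformly over all dimensions and families of estimators, is exactly $\beta_{2\phi}$. By (5),

$$
\beta_{2\phi}=\frac{8\phi}{s},\qquad\text{where } s>0 \text{ solves }\ \frac{e^s-1}{s}=1+\frac\phi2 .
$$

This is approximately $10.49$ at $\phi=1$, and it is asymptotic to $8\phi/\log\phi$ as $\phi\to\infty$.

This optimality concerns the coefficient of $x$ for the estimator $\mu_{\hat\theta}$. We do not claim that the coefficient of $\log M$ is optimal.
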